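\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Regular Paths in Morse Theory]
{A Short Proof of the Regular Path Theorem in Morse Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem going back to Newhouse, Peixoto and Franks, and proved in
detail by Qin, deforms a Morse-Smale gradient-like field into one that is
standard near the critical points. The Morse function is kept, and
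transversality holds throughout the deformation.

We show that a single line segment of vector fields does this. Its
transversality follows from the monotonicity of a quadratic form on
covectors. We also construct the resulting topological conjugacy
directly, so that no structural stability theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{section_introduction}
In \cite{qin}, Qin extended results on moduli spaces and CW structures in
Morse theory from locally trivial metrics to general ones. The extension
rests on the following theorem \cite[thms.\ A and 4.1]{qin}, of which we
give a short proof. The terminology is recalled in Section
\ref{section_preliminaries}.

\begin{maintheorem}\label{theorem_A}
Let $f$ be a Morse function on a closed manifold $M$, and let $X$ be a
negative gradient-like field for $f$ which satisfies transversality.
There is a path $\Y_{s}$, $0 \leq s \leq 1$, of negative gradient-like
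fields for $f$, continuous in the $C^{\infty}$ topology, such that
$\Y_{0} = X$, every $\Y_{s}$ satisfies transversality, and $\Y_{1}$ is
locally trivial. Moreover, $X$ and $\Y_{1}$ are topologically conjugate
by a homeomorphism that fixes every critical point.
\end{maintheorem}

Newhouse and Peixoto \cite[lem.\ 2]{newhouse_peixoto} outlined such a path
among Morse-Smale fields, and Franks \cite[prop.\ 1.6]{franks} brought it
into Morse theory. Wehrheim \cite[rem.\ 3.6]{wehrheim} reviews the
argument in a version that allows the function to change. Abbondandolo
and Majer \cite{abbondandolo_majer} describe the history and obtain the CW
decomposition by invariant foliations, without such a path.

The difficulty is that the eigenvalues at the critical points must move.
The deformation is therefore not $C^{1}$ small, and the openness of
transversality does not apply. The proof in \cite{qin} first strengthens
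the Morse Lemma so as to flatten the local invariant manifolds. At each
critical point in turn, it then linearizes the field, deforms the
expanding block, and deforms the contracting block. Transversality is
checked by means of $C^{1}$ openness, filtrations, the $\lambda$-Lemma and
a uniform estimate of inclinations. The conjugacy is quoted from the
structural stability theorem of Palis and Smale \cite{palis_smale}.

Our path is the segment
\[
  \Y_{s} = X + s \rho \, (Jx - X),
\]
where $Jx$ is the standard field in \textit{arbitrary} Morse charts and
$\rho$ is a logarithmic cutoff around all the critical points at once. If
transversality fails, there is a nonzero covector which the flow shrinks
to zero in both time directions. Near a critical point, the quadratic form
dual to the Hessian of $f$ is monotone along the orbit of this covector,
so it is bounded by its values at entry and exit. For $X$, such a bound is
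violated within a fixed finite time, before the orbit can reach the
support of $\rho$. This contradiction is the whole argument. It uses none
of the tools listed in the previous paragraph.

Several ingredients are borrowed. Testing transversality by the growth of
covectors is classical; see Ma\~{n}\'{e} \cite{mane_as} and Palmer
\cite{palmer}. Monotone quadratic forms were used in hyperbolic dynamics
by Lewowicz \cite{lewowicz}, and the logarithmic cutoff is a familiar
device in analysis. The idea of modifying the field in shrinking
neighborhoods of the critical points is that of \cite{newhouse_peixoto}
and \cite{qin}. Our contribution is Lemma \ref{lemma_key} and its
application to the segment above.

Section \ref{section_criterion} proves the covector criterion, and Section
\ref{section_path} constructs the path. A reader who quotes
\cite{palis_smale} for the conjugacy, as \cite{qin} does, may stop there.
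Section \ref{section_conjugacy} replaces that quotation by a proof based
on the same criterion, using Robbin's metric \cite{robbin} and Moser's
path method \cite{moser}. Altogether we assume only the ordinary Morse
Lemma, the standard facts on gradient flows recalled in Section
\ref{section_preliminaries}, and elementary analysis.

\section{Preliminaries}\label{section_preliminaries}
In this section, we fix the terminology, which agrees with that of
\cite{qin}. Throughout, $M$ is a compact smooth manifold without boundary
and $f$ is a smooth Morse function on $M$.

\begin{definition}
A smooth vector field $X$ is \textit{negative gradient-like} for $f$ if
$Xf < 0$ away from the critical points, and each critical point has a
neighborhood on which $X = -\nabla f$ for some Riemannian metric.
\end{definition}

The Morse Lemma provides coordinates $x = (x_{1}, x_{2})$ centered at a
given critical point $p$ in which
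\[
  f(x) = f(p) - \tfrac{1}{2} \langle Jx, x \rangle, \qquad
  J(x_{1}, x_{2}) = (x_{1}, -x_{2}).
\]
Such coordinates form a \textit{Morse chart}. The matrix $J$ depends on
$p$, but we omit this from the notation. In a Morse chart, the negative
gradients of $f$ are exactly the fields
\begin{equation}\label{equation_gradient}
  X(x) = P(x) J x,
\end{equation}
where $P(x)$, the inverse of the matrix of the metric, is smooth,
symmetric and positive definite.

Let $X$ be negative gradient-like, with flow $\phi_{t}$. The matrix
$DX(p) = P(0)J$ is similar to the invertible symmetric matrix
$P(0)^{1/2} J P(0)^{1/2}$, so its eigenvalues are real and nonzero. We use
two standard facts (see e.g.\ \cite{banyaga_hurtubise}). First, every
orbit converges to critical points as $t \to \pm \infty$, and the two
limits differ unless the orbit is constant. Second, by the Stable Manifold
Theorem, the descending and ascending manifolds
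\[
  \D(p) = \{ x \mid \lim_{t \to -\infty} \phi_{t}(x) = p \}, \qquad
  \A(p) = \{ x \mid \lim_{t \to +\infty} \phi_{t}(x) = p \}
\]
are smoothly embedded. The space $T_{p}\D(p)$ is the sum of the positive
eigenspaces of $DX(p)$, and $T_{p}\A(p)$ is the sum of the negative ones.

\begin{definition}
The field $X$ is \textit{locally trivial} if $X(x) = Jx$ in some Morse
chart at each critical point. It \textit{satisfies transversality} if
every $\D(p)$ is transverse to every $\A(q)$. A \textit{regular path} is a
$C^{\infty}$ continuous path of negative gradient-like fields for $f$, all
of which satisfy transversality.
\end{definition}

\begin{definition}
A \textit{topological conjugacy} between two fields on $M$, with flows
$\phi^{0}_{t}$ and $\phi^{1}_{t}$, is a homeomorphism $h$ of $M$ such that
$h \phi^{0}_{t} = \phi^{1}_{t} h$ for all $t$.
\end{definition}

The flow of $X$ carries a covector $\xi \in T^{*}_{x}M$ to
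\[
  \xi_{t} = \xi \circ D\phi_{t}(x)^{-1} \in T^{*}_{\phi_{t}(x)}M.
\]
This defines a flow on $T^{*}M$, given in a chart by
\begin{equation}\label{equation_adjoint}
  \frac{d}{dt} \xi_{t} = - DX(\phi_{t}(x))^{\top} \xi_{t}.
\end{equation}
We write $\xi^{X}_{t}$ when the field has to be named.

\section{A Criterion for Transversality}\label{section_criterion}
In this section, we prove the classical covector criterion in the form
that we need. Let $X$ be negative gradient-like. Lengths are measured in
any Riemannian metric; the choice does not matter since $M$ is compact.

\begin{lemma}\label{lemma_dichotomy}
Let $x \in \A(q)$ and $\xi \in T^{*}_{x}M$. As $t \to +\infty$, we have
$|\xi_{t}| \to 0$ if $\xi$ vanishes on $T_{x}\A(q)$, and
$|\xi_{t}| \to \infty$ otherwise. The same holds for $\D(q)$ as
$t \to -\infty$.
\end{lemma}
\begin{proof}
Let $E$ be either the tangent bundle or the conormal bundle of $\A(q)$.
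The flow acts on $E$, linearly on fibers. The generator of its action on
$E_{q}$ has only negative eigenvalues: they are the negative eigenvalues
of $DX(q)$ in the first case, and the negatives of the positive ones in
the second. So for some $\tau > 0$, the time $\tau$ map has norm less than
$\frac{1}{2}$ on $E_{q}$, and hence on all nearby fibers. Since
$\phi_{t}(x) \to q$, every element of $E_{x}$ tends to zero under the
flow.

The conormal case is the first assertion. If $\xi(v) \neq 0$ for some
$v \in T_{x}\A(q)$, then $D\phi_{t} \cdot v \to 0$ by the tangent case,
while $\xi_{t}(D\phi_{t} \cdot v) = \xi(v)$. Thus $|\xi_{t}| \to \infty$.
For $\D(q)$, reverse time.
\end{proof}

\begin{corollary}\label{corollary_criterion}
(1). If $X$ satisfies transversality, then for each covector
$\xi \neq 0$, we have $|\xi_{t}| \to \infty$ in at least one time
direction.

(2). If it does not, there is a covector $\xi \neq 0$ at a noncritical
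point such that $|\xi_{t}| \to 0$ in both time directions.
\end{corollary}
\begin{proof}
Each point $x$ lies in some $\D(p) \cap \A(q)$. The intersection is
transverse at $x$ if and only if no nonzero covector vanishes on both
tangent spaces, and it is always transverse when $x$ is critical. Now
apply Lemma \ref{lemma_dichotomy}.
\end{proof}

\section{A Straight Regular Path}\label{section_path}
In this section, we prove the first assertion of Theorem \ref{theorem_A}
in the following more precise form.

\begin{theorem}[Regular Path]\label{theorem_path}
Let $X$ be negative gradient-like for $f$ and satisfy transversality.
Choose any Morse chart at each critical point. Then there is a field $Y$,
equal to $Jx$ near the center of each chart, such that
$\Y_{s} = (1-s)X + sY$, $0 \leq s \leq 1$, is a regular path.
\end{theorem}

At a critical point $p$, the matrix $DX(p)J = P(0)$ is positive definite.
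We can therefore choose small open coordinate balls centered at the
critical points, with disjoint closures and with union $U$, such that
(\ref{equation_gradient}) holds near $\overline{U}$ and
\begin{equation}\label{equation_positive}
  \langle DX(x) J v, v \rangle \geq c |v|^{2}
  \qquad \text{for all $x \in U$ and all $v$,}
\end{equation}
where $0 < c \leq 1$. Give $M$ a metric which is Euclidean on these closed
balls. For a covector $\xi$ over $\overline{U}$, put
\[
  Q(\xi) = - \langle J\xi, \xi \rangle, \qquad \text{so that} \quad
  |Q(\xi)| \leq |\xi|^{2}.
\]
For any smooth field $Z$, equation (\ref{equation_adjoint}) gives
\begin{equation}\label{equation_monotone}
  \frac{d}{dt} Q(\xi^{Z}_{t})
  = 2 \langle DZ \cdot J \xi^{Z}_{t}, \xi^{Z}_{t} \rangle
\end{equation}
as long as $\xi^{Z}_{t}$ lies over $U$.

\begin{lemma}\label{lemma_key}
The critical set has an open neighborhood $V \subseteq U$ with the
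following property. If $Z$ is negative gradient-like for $f$, the support
of $Z - X$ lies in $V$, and
\begin{equation}\label{equation_nonnegative}
  \langle DZ(x) J v, v \rangle \geq 0
  \qquad \text{for all $x \in U$ and all $v$,}
\end{equation}
then $Z$ satisfies transversality.
\end{lemma}
\begin{proof}
Put $K = M - U$, and let $\xi$ be a unit covector over $K$. By Corollary
\ref{corollary_criterion}, $|\xi^{X}_{t}| \to \infty$ in some time
direction. The base point eventually stays in $U$, so
(\ref{equation_positive}) and (\ref{equation_monotone}) give
$|Q(\xi^{X}_{t})| \to \infty$ in that direction. In particular, for some
$t$,
\begin{equation}\label{equation_escape}
  \text{$\xi^{X}_{t}$ lies over $U$} \qquad \text{and} \qquad
  |Q(\xi^{X}_{t})| > 1.
\end{equation}
For fixed $t$, this is an open condition on $\xi$. By compactness, there
is $T > 0$ such that every unit covector over $K$ satisfies
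(\ref{equation_escape}) for some $t \in [-T,T]$. The set
$\bigcup_{|t| \leq T} \phi_{t}(K)$, formed with the flow of $X$, is
compact and contains no critical point. Let $V$ be its complement. A field
$Z$ as in the statement equals $X$ near $M - V$, so
\begin{equation}\label{equation_agree}
  \xi^{Z}_{t} = \xi^{X}_{t} \qquad
  \text{for all $\xi$ over $K$ and $|t| \leq T$.}
\end{equation}

Suppose $Z$ does not satisfy transversality. Corollary
\ref{corollary_criterion} gives $\xi \neq 0$ with $|\xi^{Z}_{t}| \to 0$ as
$t \to \pm\infty$, over an orbit which joins two different critical
points. The set $\Sigma$ of times at which this orbit lies in $K$ is
nonempty and compact. After shifting time and rescaling $\xi$, we may
assume
\[
  0 \in \Sigma, \qquad |\xi| = \max_{t \in \Sigma} |\xi^{Z}_{t}| = 1.
\]
On each component of $\mathbb{R} - \Sigma$, the function $Q(\xi^{Z}_{t})$
is monotone by (\ref{equation_monotone}) and (\ref{equation_nonnegative}).
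Its limit at a finite endpoint lies in $[-1,1]$, and its limit at an
infinite endpoint is $0$. Hence $|Q(\xi^{Z}_{t})| \leq 1$ whenever
$\xi^{Z}_{t}$ lies over $U$. This contradicts (\ref{equation_escape}) and
(\ref{equation_agree}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_path}]
Take a smooth $\beta: \mathbb{R} \to [0,1]$ which is $0$ on $(-\infty,1]$
and $1$ on $[2,+\infty)$. For small $\epsilon > 0$, define on each ball of
$U$
\[
  \rho(x) = \beta(-\epsilon \ln |x|), \qquad \rho(0) = 1, \qquad
  R(x) = Jx - X(x).
\]
The function $\rho$ is smooth, equals $1$ for $|x| \leq e^{-2/\epsilon}$,
and vanishes for $|x| \geq e^{-1/\epsilon}$. Since $R(x) = O(|x|)$ and
$|d\rho(x)| \leq \epsilon \max|\beta'| / |x|$, we have
\[
  |d\rho| \, |R| \leq C \epsilon
\]
on $U$, with $C$ independent of $\epsilon$. Fix $\epsilon$ so small that
$C\epsilon \leq c$ and $\rho$ has compact support in the set $V$ of Lemma
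\ref{lemma_key}. Extend $\rho R$ by zero, and put
\[
  \Y_{s} = X + s \rho R, \qquad Y = \Y_{1}.
\]

Outside $U$ we have $\Y_{s} = X$. On $U$ we have
$\Y_{s} = [(1 - s\rho) P + s\rho I] Jx$, which is of the form
(\ref{equation_gradient}). Thus $\Y_{s}$ is negative gradient-like for
$f$, and $Y = Jx$ near each critical point. Finally, on $U$,
\[
  D\Y_{s} \cdot v = (1 - s\rho) DX \cdot v + s\rho Jv + s \, d\rho(v) R.
\]
Since $J^{2} = I$, it follows from (\ref{equation_positive}) that
\[
  \langle D\Y_{s} \cdot Jv, v \rangle
  \geq [(1 - s\rho) c + s\rho - C\epsilon] \, |v|^{2}
  \geq (c - C\epsilon) |v|^{2} \geq 0.
\]
By Lemma \ref{lemma_key}, every $\Y_{s}$ satisfies transversality.
\end{proof}

\begin{remark}
The matrix $DX(p)$ need not be block diagonal in a Morse chart, which is
why \cite{qin} constructs a special chart. The matrix $DX(p)J$, however,
is positive definite in every Morse chart, and positivity survives convex
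combinations. The only error term is $d\rho(v) R$. A rescaled bump
function would leave it bounded, whereas the logarithm makes it small.
\end{remark}

\section{Topological Conjugacy}\label{section_conjugacy}
In this section, we prove the second assertion of Theorem \ref{theorem_A}.
The next theorem belongs to the known theory of structural stability
\cite{palis_smale}. We include a proof so that Theorem \ref{theorem_A}
does not depend on that theory.

\begin{theorem}\label{theorem_conjugacy}
Let $\Y_{s}$, $0 \leq s \leq 1$, be a regular path such that $\Y_{s}(x)$
is smooth in $(s,x)$, and let $\phi^{s}_{t}$ be the flow of $\Y_{s}$. Then
there is an isotopy of homeomorphisms $h_{s}$ of $M$, starting at the
identity and fixing the critical points, such that
$h_{s} \phi^{0}_{t} = \phi^{s}_{t} h_{s}$.
\end{theorem}

Let $\Phi_{t}(s,x) = (s, \phi^{s}_{t}(x))$ be the flow on
$N = [0,1] \times M$. Following Moser's method \cite{moser}, we shall
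obtain $h_{s}$ by integrating a $\Phi$-invariant field $\partial_{s} + W$.
Here $W$ is \textit{vertical}, that is, $W(s,x) \in T_{x}M$. Embed $M$ in
a Euclidean space and use the induced metric from now on.

\begin{lemma}\label{lemma_splitting}
There are $T > 0$ and endomorphisms $S_{\pm}(s,x)$ of $T_{x}M$, smooth in
$(s,x)$, such that
\[
  S_{+} + S_{-} = I, \qquad
  \| D\phi^{s}_{\pm T}(x) S_{\pm}(s,x) \| \leq \tfrac{1}{4}.
\]
\end{lemma}
\begin{proof}
We begin with a doubling argument familiar from quasi-Anosov systems
\cite{mane_quasi}. Write $\xi_{t}$ for $\xi^{\Y_{s}}_{t}$. By Corollary
\ref{corollary_criterion} and the compactness of the set of pairs
$(s,\xi)$ with $|\xi| = 1$, there are $\tau, C > 0$ such that
\[
  2|\xi| \leq \max_{|t| \leq \tau} |\xi_{t}| \leq C|\xi|
  \qquad \text{for all $s$ and $\xi$.}
\]
For $\xi \neq 0$, the numbers $\mu_{n} = \max_{|t| \leq n\tau} |\xi_{t}|$
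therefore satisfy $\mu_{n} \geq 2\mu_{n-1}$. So $\mu_{n} \geq 2^{n}|\xi|$,
and $\mu_{n}$ is attained within time $\tau$ of $n\tau$ or $-n\tau$.
Taking $T = n\tau$ with $2^{n} \geq 4C$, we get
\begin{equation}\label{equation_expansion}
  \max \{ |\xi_{T}|, |\xi_{-T}| \} \geq 4|\xi|.
\end{equation}

Put $B_{\pm} = D\phi^{s}_{\pm T}(x)^{-1}$. Identifying covectors with
vectors, we have $\xi_{\pm T} = B_{\pm}^{*}\xi$. By
(\ref{equation_expansion}),
$G = B_{+}B_{+}^{*} + B_{-}B_{-}^{*} \geq 16 I$. Define
$S_{\pm} = B_{\pm}B_{\pm}^{*}G^{-1}$. Their sum is $I$, and
\[
  \sum_{\pm} | D\phi^{s}_{\pm T} S_{\pm} v |^{2}
  = \sum_{\pm} | B_{\pm}^{*} G^{-1} v |^{2}
  = \langle v, G^{-1} v \rangle \leq \tfrac{1}{16} |v|^{2}. \qedhere
\]
\end{proof}

In general $W$ cannot be Lipschitz, since the eigenvalues at the critical
points vary with $s$. The substitute is due to Robbin \cite{robbin} (see
also \cite[sec.\ 3.2]{berger}), as is the plan of solving the linearized
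equation in the space $\E$ below. Define
\[
  d_{s}(x,y) = \sup_{t \in \mathbb{R}}
  | \phi^{s}_{t}(x) - \phi^{s}_{t}(y) |.
\]
This metric is invariant under $\phi^{s}_{t}$, and
$|x-y| \leq d_{s}(x,y) \leq \operatorname{diam} M$. For a vertical field
$w$, let $\|w\|$ be its supremum norm, and let $[w] \in [0,\infty]$ be the
least constant such that
\[
  | w(s,x) - w(s,y) | \leq [w] \, d_{s}(x,y)
  \qquad \text{for all $s$ and all $x \neq y$.}
\]
The continuous vertical fields with $[w] < \infty$ form a Banach space
$\E$ with norm $\|w\| + [w]$. It contains all smooth vertical fields.

If $a$ is a smooth matrix valued function on $N$, with Lipschitz constant
$\operatorname{Lip}(a)$ in $x$, then the properties of $d_{s}$ show that
$w' = a \cdot (w \circ \Phi_{t})$ satisfies
\begin{equation}\label{equation_product}
  \|w'\| \leq \|a\| \|w\|, \qquad
  [w'] \leq \|a\| [w] + \operatorname{Lip}(a) \|w\|.
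\end{equation}
We regard a linear map between tangent spaces as a matrix by extending it
by zero on the normal space. Then (\ref{equation_product}) shows that
$S_{\pm}$ and the push-forwards $(\Phi_{t})_{*}$ are bounded operators on
$\E$, uniformly for bounded $t$.

\begin{lemma}\label{lemma_invariant}
There is $W \in \E$ such that $\partial_{s} + W$ is invariant under every
$\Phi_{t}$.
\end{lemma}
\begin{proof}
Put $F = (\Phi_{T})_{*}$ and $\Lambda = FS_{+} + F^{-1}S_{-}$. By Lemma
\ref{lemma_splitting}, each summand of $\Lambda$ is of the form in
(\ref{equation_product}) with $\|a\| \leq \frac{1}{4}$. So for some
$C > 0$,
\[
  \|\Lambda w\| \leq \tfrac{1}{2} \|w\|, \qquad
  [\Lambda w] \leq \tfrac{1}{2} [w] + C \|w\|.
\]
In the equivalent norm $4C\|w\| + [w]$, the operator $\Lambda$ has norm at
most $\frac{3}{4}$. Hence $I - \Lambda$ is invertible. Since
\[
  (I - F)(S_{+} - F^{-1}S_{-}) = I - \Lambda,
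\]
the operator $I - F$ maps $\E$ onto $\E$.

The field $F\partial_{s} - \partial_{s}$ is smooth and vertical, so it
equals $w - Fw$ for some $w \in \E$. This says that $\partial_{s} + w$ is
invariant under $\Phi_{T}$. Its pointwise average over one period,
\[
  \partial_{s} + W
  = \frac{1}{T} \int_{0}^{T} (\Phi_{t})_{*} (\partial_{s} + w) \, dt,
\]
is then invariant under every $\Phi_{t}$. The vertical part of the
integrand is continuous in $(t,s,x)$ and bounded in $\E$, so $W \in \E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_conjugacy}]
Consider the equation
\[
  x'(s) = W(s, x(s))
\]
on $M$. Since $W$ is continuous and $M$ is compact, Peano's Theorem gives
a solution on $[0,1]$ through each point of $N$. By Lemma
\ref{lemma_invariant}, if $x(s)$ is a solution, then so is
$\phi^{s}_{t}(x(s))$ for each fixed $t$.

We claim that solutions are unique. Let $x(s)$ and $y(s)$ be solutions
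with $x(s_{0}) = y(s_{0})$, and put $\delta(s) = d_{s}(x(s), y(s))$. By
the invariance of $d_{s}$, for every $t$,
\[
  \left| \frac{d}{ds}
  \big( \phi^{s}_{t}(x(s)) - \phi^{s}_{t}(y(s)) \big) \right|
  \leq [W] \, \delta(s).
\]
Integrate from $s_{0}$ and take the supremum over $t$. On any subinterval
of $[0,1]$ of length $\ell$ containing $s_{0}$, we obtain
$\sup \delta \leq \ell [W] \sup \delta$. As $\delta$ is bounded, it
vanishes on this interval when $\ell [W] < 1$. Finitely many such steps
prove the claim.

Let $s \mapsto h_{s}(x)$ be the solution with $h_{0}(x) = x$. Existence
and uniqueness through every point of $N$ make each $h_{s}$ bijective.
Solutions are uniformly Lipschitz, and a uniform limit of solutions is a
solution. By the Arzel\`{a}-Ascoli Theorem and uniqueness, $h_{s}(x)$ is
therefore continuous in $(s,x)$. Since $M$ is compact, each $h_{s}$ is a
homeomorphism.

The solutions $h_{s}(\phi^{0}_{t}(x))$ and $\phi^{s}_{t}(h_{s}(x))$ agree
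at $s = 0$, hence for all $s$. In particular, if $p$ is critical, then
$h_{s}(p)$ is a zero of $\Y_{s}$. It moves continuously in the finite
critical set of $f$, so $h_{s}(p) = p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_A}]
Theorem \ref{theorem_path} gives a regular path from $X$ to a locally
trivial field. It is smooth in $(s,x)$, so Theorem \ref{theorem_conjugacy}
applies, and $h_{1}$ is the required conjugacy.
\end{proof}

\end{document}
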